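\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wX}{\widetilde X}
\newcommand{\hX}{\widehat X}
\newcommand{\hY}{\widehat Y}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newenvironment{pf}{\paragraph{Proof}}{\quad QED\medskip}

\title{Fano 3-folds in codimension 3:\\ Alt{\i}nok's list is complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a quasismooth Fano 3-fold of anticanonical codimension~3 is
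either an intersection of three quadrics or a member of one of the 69 Pfaffian
families found by Alt{\i}nok in 1998. This completes the classification of
quasismooth Fano 3-folds in codimension $\le3$: there are 250 families.
The proof gives an a priori bound on the adjunction number, which puts every
such 3-fold within the range of a published computer search.
In codimension~4, we show that the image of any Type~I projection is a
degeneration of one of the 250 families.
\end{abstract}

\section{Introduction}

\subsection{Fano 3-folds, Gorenstein rings and Pfaffians}

By a {\em Fano 3-fold} we mean a complex projective 3-fold $X$ with terminal
singularities and ample anticanonical class. We impose no condition on the
Picard rank. Minimal generators of the Gorenstein ring
$R(X)=\bigoplus_{m\ge0}H^0(X,-mK_X)$ embed $X$ in a weighted projective
space, and the {\em codimension} of $X$ is that of this embedding.
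We call $X$ {\em quasismooth} if $\hX=\Spec R(X)$ is smooth away from its
vertex, or equivalently if $X$ has only quotient singularities.

The graded ring approach to classification \cite{ABR} proceeds by increasing
codimension. Reid's 95 families of hypersurfaces and Iano-Fletcher's 85
families in codimension~2 are listed in \cite[16.6--7]{IF}.
Chen, Chen and Chen \cite{CCC} showed that the only further quasismooth
complete intersection is $X_{2,2,2}\subset\P^6$.

In codimension~3, Alt{\i}nok \cite{Al} found 69 families defined by the
Pfaffians of a skew $5\times5$ matrix. Her list is often used as the
classification, for instance in work on birational rigidity \cite{AO}, but to
our knowledge it has not been proved complete. Brown, Kasprzyk and Zhu
\cite{BKZ} recovered it by a systematic search, and point out that their search
has no stopping condition. Brown, Kasprzyk and Qureshi \cite[\S1.1]{BKQ}
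regard completeness as almost certain. Their own paper shows why a proof is
needed, since it finds unexpected families in codimension~4 with familiar
Hilbert series.

\subsection{The aims of this paper}

\paragraph{Codimension 3:} Our main result is that nothing is missing.

\begin{thm}\label{th!main}
A quasismooth Fano 3-fold of codimension~3 is either $X_{2,2,2}\subset\P^6$
or a member of one of Alt{\i}nok's 69 Pfaffian families.
\end{thm}

\begin{cor}\label{cor!250}
The quasismooth Fano 3-folds of codimension $\le3$ form exactly the
$95+85+70=250$ known families. Any Fano 3-fold of codimension $\le3$ with no
singularity of type $cAx/4$ deforms to a member of one of them.
\end{cor}

\paragraph{Codimension 4:} Most known families in codimension~4 are Type~I
unprojections. Those of \cite{TJ} start from special members of Alt{\i}nok's
families, and the new ones in \cite{BKQ} start from Pfaffian degenerations of
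complete intersections. We show that there is no other Pfaffian starting
point. Type~I centres are recalled in Definition~\ref{def!I}.

\begin{thm}\label{th!four}
Let $X$ be a quasismooth Fano 3-fold of codimension~4 with a Type~I centre
$\frac1r(1,\alpha,\beta)$, and let $Y$ be the image of the projection from it.
Then $Y$ is a degeneration of one of the 250 families, and
\begin{equation}\label{eq!hs}
P_X(t)=P_Y(t)+\frac{t^r}{(1-t)(1-t^\alpha)(1-t^\beta)(1-t^r)}.
\end{equation}
Either $Y$ is a complete intersection, or it is defined by the Pfaffians of a
skew $5\times5$ matrix. In the second case, the matrix either has the degrees
of one of Alt{\i}nok's families or has an entry of degree~$0$.
\end{thm}

This is not a classification in codimension~4. It does not count the
deformation families with a given Hilbert series, and it says nothing about
3-folds without a Type~I centre.

\subsection{Summary of the proof}\label{s!summary}

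In \S\ref{s!format} we reduce to $5\times5$ Pfaffians
$X\subset\P(a_1,\dots,a_7)$. The {\em adjunction number} of such an $X$ is
$k=\sum a_i-1$, and the heart of the paper is the bound $k\le70$.

If $X$ has a Type~I centre, we smooth the image of the projection and compare
with the list in codimension~2 (\S\ref{s!proj}). Not every $X$ has such a
centre; five of Alt{\i}nok's families do not \cite{AO}. In that case, supposing
$k\ge71$, Riemann--Roch shows that the three smallest weights sum to at most~13
(\S\ref{s!small}). The other four weights are then too large to fit into the
matrix (\S\ref{s!large}).

We make no new computer calculation, but we use the following published
results, the first two of which are computer assisted.

\begin{enumerate}
\item[(A)] \cite{CCC} A quasismooth Fano 3-fold whose anticanonical ring is a
complete intersection belongs to one of the $95+85+1$ families above.
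In the list \cite[16.7]{IF} of the 85 families, the two equation degrees sum to
at most 46, except for
\[
X_{18,30}\subset\P(1,6,8,9,10,15)\quad\text{and}\quad
X_{24,30}\subset\P(1,8,9,10,12,15).
\]
\item[(B)] \cite[\S3 and Table~1]{BKZ} The quasismooth Fano 3-folds in
$\Gr(2,5)$ format with entries of positive degree and $k\le70$ are those of
Alt{\i}nok's 69 families. The largest $k$ among them is~45.
\item[(C)] \cite{Sano} A Fano 3-fold, not necessarily $\Q$-factorial, whose
singularities are all ordinary (that is, not of type $cAx/4$) deforms to a
quasismooth Fano 3-fold.
\item[(D)] \cite{KMMT}, \cite[(2.1)]{CC} The indices $r$ of the singular
points of a quasismooth Fano 3-fold satisfy $\sum(r-1/r)\le24$. In particular
each index is at most 24, and the indices of two distinct singular points sum
to at most~24.
\item[(E)] \cite[Theorem~3.5 and Case~I in the proof of Theorem~4.4]{CC}
If $h^0(-K_X)=0$, then $-K_X^3\ge1/84$.
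\end{enumerate}

\section{The $\Gr(2,5)$ format and Type I centres}\label{s!format}

For $p\ge2$, let $\Pi_p$ be the coordinate stratum spanned by the variables
whose weights are divisible by~$p$. If $X$ is a quasismooth Fano 3-fold, then
$X\cap\Pi_p$ is the finite set of singular points with index divisible by~$p$.
At a point of index $r$, the local orbifold coordinates have weights
$1,\alpha,-\alpha$ modulo $r$, with $\alpha$ coprime to $r$. This follows from
the Terminal Lemma \cite{YPG}, because $-K_X=\cO_X(1)$ forces the three weights
to sum to~1. We call them the {\em tangent weights}.

\subsection{The size of the matrix}

The following use of the Brian\c con--Skoda theorem is in the spirit of the
multiplicity bounds of Huneke and Watanabe \cite{HW}.

\begin{lem}\label{l!five}
Let $Y$ be a projective 3-fold with canonical singularities and $-K_Y$ ample.
If $R(Y)$ has exactly seven minimal generators, then it is a complete
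intersection or is defined by the Pfaffians of a skew $5\times5$ matrix.
\end{lem}

\begin{pf}
The ring $R=R(Y)$ is Gorenstein with $\omega_R=R(-1)$, and has rational
singularities away from the vertex. So the vertex is also a rational
singularity \cite{Wat}. By \cite{BE}, the ideal of $R$ is generated by the
Pfaffians of a skew matrix of size $2j+1$ whose entries vanish at the origin.
All equations therefore have order at least~$j$.

Divide the local ring of the vertex by four general linear combinations of the
generators. These generate a reduction of the maximal ideal. By the
Brian\c con--Skoda theorem for rational singularities \cite{LT}, the Artinian
Gorenstein quotient $(A,\fm)$ has $\fm^4=0$. Hence
$\fm^2\subset(0:\fm^2)$, and the latter has the same length as $A/\fm^2$,
namely~4. If $j\ge3$ then $\fm^2/\fm^3$ has length~6, so $j\le2$.
\end{pf}

\subsection{Degrees}

Let $X\subset\P(a_1,\dots,a_7)$, with $a_1\le\dots\le a_7$, be a quasismooth
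Fano 3-fold of codimension~3 that is not a complete intersection. We say that
$X$ is {\em Pfaffian}, and write $M=(f_{ij})$ for its $5\times5$ syzygy matrix.

The matrix $M$ does not vanish at any point of the ambient space, since all five
Pfaffians would be singular there. Also no $f_{ij}$ with $i\ne j$ is the zero
polynomial (compare \cite[\S2.1]{BKZ}). Indeed, if $f_{12}=0$, then the other
six entries of the first two rows have a common zero. That point lies on $X$,
and three of the five Pfaffians are singular there.

Thus the degrees $m_{ij}=\deg f_{ij}=\theta_i+\theta_j$ are positive, and
$k=2\sum\theta_i$. We picture the entries as the edges of the complete graph
on five vertices. Each edge has an {\em opposite triangle}, made of the three
edges disjoint from it. The other six edges form its $2\times3$ {\em block}.
For any numbering of the vertices,
\begin{equation}\label{eq!k}
k=2m_{45}+m_{12}+m_{13}+m_{23},\qquad m_{12}+m_{34}=m_{13}+m_{24}.
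\end{equation}
We say that $p$ {\em divides an edge} if it divides its degree. All other
entries vanish on $\Pi_p$. This gives the following rule.
\begin{itemize}
\item[$(*)$] Every weight $p$ divides some edge. If a weight $p\ge2$ does not
divide two disjoint edges, then $\Pi_p\subset X$, so $\Pi_p$ is a single
singular point of index~$p$.
\end{itemize}

The Pfaffians have degrees $d_i=k/2-\theta_i$, so that $m_{ij}=k-d_i-d_j$.
From the Hilbert numerator $1-\sum t^{d_i}+\sum t^{k-d_i}-t^k$ we get
\begin{equation}\label{eq!deg}
-K_X^3=\frac{(k/2)^3-\sum\theta_i^3}{3\prod a_i}\le\frac{k^3}{25\prod a_i}.
\end{equation}
The inequality is by convexity. If one $\theta_i$ is negative, first replace it
and another $\theta_j$ by their mean, which is positive; this does not increase
$\sum\theta_i^3$.

\subsection{Type I centres}

\begin{defn}\label{def!I}
A point $P$ on a quasismooth Fano 3-fold $X$ of codimension $n$ is a
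{\em Type~I centre} if $R(X)$ has minimal generators
\[
x_1,x_2,x_3,\ y_1,\dots,y_n,\ s\quad\text{of weights}\quad
1,\alpha,\beta,\ c_1,\dots,c_n,\ r=\alpha+\beta,
\]
such that $P$ is the coordinate point of $s$ and there are relations
$sy_j=g_j(x,y)$ for $j=1,\dots,n$.
\end{defn}

Then $P$ has type $\frac1r(1,\alpha,\beta)$, so $\alpha$ and $\beta$ are coprime.

It is enough to have such relations with $g_j$ in the square of the ideal
$I=(x,y)$, even if $g_j$ involves $s$. For suppose $g_j=g_j'(x,y)+sh_j$ with
all $h_j\in I^\nu$ and $\nu\ge2$. Replacing each $y_j$ by $y_j-h_j$ increases
$\nu$. The degrees are fixed, so after finitely many steps all $h_j$ vanish.

Now let $X$ be Pfaffian, and suppose that it contains the coordinate point $P$
of a variable $s$ of weight $r\ge2$. Number the vertices so that $f_{45}$ has
least degree among the entries not vanishing at $P$, and write
$m_{45}=\lambda r$. Homogeneous row and column operations make the block of
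$f_{45}$ vanish at $P$. The opposite triangle then vanishes there too, because
$M(P)$ has rank~2.

Near $P$, the three Pfaffians involving $f_{45}$ define $X$. So the triangle
entries have independent differentials at $P$. Choose any three variables
$y_1,y_2,y_3$ for which their Jacobian minor is nonzero, and call the weights
$c_1,c_2,c_3$. The triangle then has degrees $c_j+\mu_jr$ with $\mu_j\ge0$.
The three remaining variables other than $s$ are local coordinates; we call them
{\em tangent variables}. By \eqref{eq!k} and $k=\sum a_i-1$, their weights sum to
\begin{equation}\label{eq!tan}
1+(2\lambda+\mu_1+\mu_2+\mu_3-1)\,r.
\end{equation}

\begin{lem}\label{l!I}
If the tangent variables all have weight less than $r$, then $P$ is a Type~I
centre.
\end{lem}

\begin{pf}
Their weights are exactly $1,\alpha,r-\alpha$, so $\lambda=1$ and all $\mu_j=0$
by \eqref{eq!tan}. Ordered by degree, the Jacobian matrix is block triangular,
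and its diagonal blocks are the coefficients of linear terms. So we may take the
triangle entries and $f_{45}$ as new coordinates $y_j$ and $s$. The Pfaffians
involving $f_{45}$ equate $sy_j$, up to sign, with the $2\times2$ minors of the
block, and these lie in~$I^2$.
\end{pf}

\section{Smoothing the image of a projection}\label{s!proj}

The picture of Gorenstein projection used here is that of \cite{ABR,TJ,PR}.
In the constructions of \cite{TJ} the image has only nodes. We cannot assume
this, and must allow it to be singular along curves.

\begin{prop}\label{p!smooth}
Let $X$ be a quasismooth Fano 3-fold of codimension $n=3$ or $4$ with a Type~I
centre $P$. Let $R'\subset R=R(X)$ be generated by the $x_i$ and $y_j$, and let
$Y=\Proj R'$. Then \eqref{eq!hs} holds, and $R'$ is a complete intersection or a
$5\times5$ Pfaffian ring, of codimension $n-1$. General equations, or a general
matrix, of the same degrees define a quasismooth Fano 3-fold $Y'$ with
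$-K_{Y'}=\cO(1)$.
\end{prop}

\begin{pf}
{\em Step 1: the ring $R'$.}
Let $\wX\to X$ be the $\frac1r(1,\alpha,\beta)$ weighted blowup of $P$, with
exceptional divisor $E$ of discrepancy $1/r$. An element of $R_m$ lies in
$R(\wX)$ exactly when its order along $E$ is at least $m/r$. Equality holds for
nonzero forms in the $x_i$. Iterating $y_j=g_j/s$ shows that the inequality is
strict for the $y_j$. So $R'\subset R(\wX)$.

The relations give $R=R'+\sum_{i\ge1}s^i\,\C[x]$, and a nonzero element of
$s^i\,\C[x]$ of degree $m$ has order $m/r-i$. Hence the sum is direct and
$R'=R(\wX)$. This proves \eqref{eq!hs}, and also
\begin{equation}\label{eq!unp}
R=R'[s]/(sy_1-g_1,\dots,sy_n-g_n).
\end{equation}

The $x_i$ and $y_j$ have no common zero on $\wX$, so $\wX\to Y$ is a crepant
birational morphism. Thus $Y$ has canonical singularities, and $R'=R(Y)$ is
Gorenstein of codimension $n-1$. It is a complete intersection if $n=3$, and
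Lemma~\ref{l!five} applies if $n=4$. The ideal $J=(y_1,\dots,y_n)$ defines the
image $D=\P(1,\alpha,\beta)$ of $E$. By \eqref{eq!unp}, $Y\setminus D$ is
quasismooth and isomorphic to an open subset of~$X$.

\smallskip
{\em Step 2: along $D$, the cone $\hY$ has only hypersurface singularities, with
quadratic part of rank at least~3.}
Let $q\in\hY$ be a singular point over $D$, other than the vertex. If some
$g_j(q)\ne0$, then $y_ig_j=y_jg_i$ shows that $J$ is principal at $q$. As
$R'/J$ is regular, $\hY$ would be smooth there. So all $g_j$ vanish at $q$, and
the line $q\times\C$ lies in $\hX$.

Let $3+\rho$ be the embedding dimension at $q$. After renumbering,
$x_1,x_2,x_3$, $y_1,\dots,y_\rho$ give a local embedding, and $y_1,\dots,y_\rho$
generate $J$ locally. Smoothness of $\hX$ along the line says that the $\rho$
forms $s\,dy_j-dg_j$ on $T_q\hY$ are independent for every $s\in\C$. The $dy_j$
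are also independent. So the linear part of
\[
\begin{pmatrix}y_1&\cdots&y_\rho\\ g_1&\cdots&g_\rho\end{pmatrix}
\]
is a 1-generic matrix, and its $2\times2$ minors generate a prime ideal of
codimension $\rho-1$ \cite{Eis}.

The minors of the matrix itself vanish on $\hY$, which has this same
codimension. Comparing tangent cones shows that they define $\hY$ near $q$. By
the Eagon--Northcott resolution, the local ring has Cohen--Macaulay type
$\rho-1$. It is Gorenstein, so $\rho=2$. Thus $\hY$ is locally the hypersurface
$y_1g_2=y_2g_1$, whose quadratic part is irreducible.

\smallskip
{\em Step 3: orbifold points on $D$.}
These are among the coordinate points of $x_2$ and $x_3$. By symmetry we treat
the point $Q$ of weight $\beta\ge2$. We claim that near $Q$,
\begin{equation}\label{eq!loc}
Y\cong(\text{an invariant hypersurface in }\C^4)\big/\tfrac1\beta(1,\alpha,-\alpha,0).
\end{equation}
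If $Y$ is quasismooth at $Q$, two tangent weights are $1$ and $\alpha$. The three
sum to~1, so the claim holds.

Otherwise $X$ contains the coordinate point of $x_3$, by Step~2. Its tangent
weights $1,\gamma,-\gamma$ there are those of $x_1,x_2,s,y_1,y_2$ with the
degrees of $g_1,g_2$ removed. So, as multisets modulo $\beta$,
\[
\{\alpha,\alpha,c_1,c_2\}=\{\gamma,-\gamma,\alpha+c_1,\alpha+c_2\}.
\]
If neither $c_j$ is zero, then $\gamma\equiv-\gamma\equiv\alpha$ and $\beta=2$.
But then $0$ occurs on the right and not on the left. So we may assume
$c_2\equiv0$, which forces $c_1\equiv-\alpha$. The equation $y_1g_2=y_2g_1$ has
degree $r+c_1+c_2\equiv0$, and \eqref{eq!loc} follows. We also see that the
tangent weights of $X$ at this point are $1,\alpha,-\alpha$.

Suppose now that $2\le\alpha<\beta$. Then $Y$ is quasismooth at the general
point of the line $L=D\cap(x_1=0)$. Otherwise $X$ would contain the plane
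$\P(\alpha,\beta,r)$ by Step~2, and $\alpha$ would occur twice among
$1,\alpha,-\alpha$ modulo $\beta$, which is impossible.

\smallskip
{\em Step 4: $Y'$ has isolated singularities.}
Varying the equations or the matrix gives a flat deformation of $R'$. We take
$Y'$ general and close to $Y$. Let $U$ be the open set of the ambient space where
some $x_i$ of weight~1 is nonzero. The set $D\setminus U$ is finite if $\alpha$
or $\beta$ is 1, and is the line $L$ otherwise. So $Y$ has only finitely many
non-quasismooth points outside $U$, and the same holds for $Y'$ by
semicontinuity.

On $U$, forms of any degree $\ge0$ have no base points. In the complete
intersection case, $Y'\cap U$ is therefore smooth by Bertini's theorem.

In the Pfaffian case, at most one entry has negative degree. Otherwise, with the
$\theta_i$ in increasing order, $f_{12}=f_{13}=0$, and the product $f_{14}f_{23}$
would be a minimal generator of a prime ideal. The cone over $\Gr(2,5)$ is
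singular only at the origin of $\C^{10}$. Its section by $f_{12}=0$ is singular
only where the first two rows vanish, which has codimension~6 in $\C^9$. Since
$\dim U=6$, Bertini's theorem shows that $Y'\cap U$ has finitely many singular
points.

\smallskip
{\em Step 5: $Y'$ is quasismooth.}
Each $Y\cap\Pi_p$ is finite, so each $Y'\cap\Pi_p$ is finite too. Away from a
small neighbourhood of $D$, the singularities of $Y'$ are terminal quotient
points, as on $X$. Near $D$, Steps 2--4 leave three possibilities: terminal
quotient points; isolated hypersurface singularities with quadratic part of rank
$\ge3$, which are terminal; and quotients of the latter as in \eqref{eq!loc}.

In the last case, the quadratic part has rank $\ge2$ in the three variables of
nonzero weight. By the equivariant Morse lemma, the singularity is
\[
\bigl(\xi\eta+f(z^\beta,t)=0\bigr)\big/\tfrac1\beta(\gamma,-\gamma,1,0).
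\]
This is an ordinary terminal singularity, of type $cA/\beta$ \cite{YPG}.

Hence $Y'$ is a Fano 3-fold with $-K_{Y'}=\cO(1)$, and by (C) it deforms to a
quasismooth one. By Kawamata--Viehweg vanishing, the anticanonical rings in this
deformation form a flat family. So the deformation comes from varying the
equations, or by \cite{BE} the matrix. Since quasismoothness is open, the general
$Y'$ is already quasismooth.
\end{pf}

\begin{prop}\label{p!I}
If $X$ is Pfaffian and has a Type~I centre, then $k\le70$.
\end{prop}

\begin{pf}
Here $Y=Y_{e_1,e_2}\subset\P(1,\alpha,\beta,c_1,c_2,c_3)$, and adjunction gives
$k=e_1+e_2+r$. By \eqref{eq!unp}, the five Pfaffians of $X$ have degrees
$e_1,e_2$ and $r+c_j$. All $m_{ij}=k-d_i-d_j$ are positive, so $e_i>c_j$ for all
$i,j$.

If $\beta\ge2$, then \eqref{eq!loc} gives
$\{c_1,c_2,c_3\}\equiv\{e_1,e_2,-\alpha\}$ modulo $\beta$. In particular,
\begin{equation}\label{eq!div}
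\text{if $\beta$ divides some $e_i$, then $\beta$ divides some $c_j$,}
\end{equation}
and likewise for $\alpha$. It follows that no $e_i$ equals a weight. By
Proposition~\ref{p!smooth} and (A), $Y'$ lies in one of the 85 families.

Since $r\le24$ by (D), $k\ge71$ leaves only the two exceptions in (A).
For $Y_{18,30}$ we need $r\ge23$, so one of $\alpha,\beta$ is 15. For $Y_{24,30}$
we need $r\ge17$, so one of the coprime numbers $\alpha,\beta$ is 8 or 10. In each
case this weight divides an equation degree but no other weight, contradicting
\eqref{eq!div}.
\end{pf}

\section{Cases with no Type I centre: the small weights}\label{s!small}

In this section and the next, {\em $X$ is Pfaffian with $k\ge71$}, and we seek a
contradiction. By Proposition~\ref{p!I}, $X$ has no Type~I centre. Write
\[
a=a_7\quad\text{and}\quad F=a_1+a_2+a_3-1.
\]

A point of $X\cap\Pi_a$ would become a coordinate point after a linear change,
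and would be a Type~I centre by Lemma~\ref{l!I}. So $X\cap\Pi_a=\emptyset$, and
$a$ divides two disjoint edges. With the $\theta_i$ in increasing order, this
gives $m_{25},m_{34}\ge a$. Therefore
\begin{equation}\label{eq!3a}
k=2m_{34}+m_{25}+m_{15}+m_{12}\ge3a+2,\qquad \min d_i=m_{12}+m_{34}>a.
\end{equation}
In particular, for $m\le a$ the plurigenus $P_m=h^0(-mK_X)$ is the number of
monomials of degree $m$. Note that $a\ge11$.

\subsection{An upper bound for the degree}

\begin{lem}\label{l!vol}
\begin{enumerate}
\item[\rm(i)] If $a_1\ge2$ and $F\ge13$, then $-K_X^3<1/90$.
\item[\rm(ii)] If $a_1=1$, $a_2=6$ and $a_3\ge7$, then $-K_X^3<1/60$.
\item[\rm(iii)] If $a_1=1$ and $a_2\ge7$, then $-K_X^3<1/76$.
\end{enumerate}
\end{lem}

\begin{pf}
We bound $\varphi=\prod a_i/k^3$ from below, treating the weights as real
variables with $k=\sum a_i-1$. On the convex region where all $a_i\le k/3$, the
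function $\varphi$ is nondecreasing in each variable.

Choose $p_1\le p_2\le p_3$ with $p_i\le a_i$ as follows. In (i), take $p_1\ge2$
and $\sum p_i=14$. In (ii) take $(1,6,7)$, and in (iii) take $(1,7,7)$. The point
$(p_1,p_2,p_3,\dots,p_3)$ lies in the region and has $k<71$. Moving towards it in
a straight line, we may assume that $k=71$, and so that all $a_i<24$.

Transferring weight from a smaller variable to a larger one decreases the
product. Hence, with $p=p_3$,
\[
\prod a_i\ \ge\ p_1p_2\,p^3\cdot24\cdot(48-p_1-p_2-3p).
\]
The right side is $987840$ in (ii) and $1094856$ in (iii). In (i) it is at least
\[
96p^4(7-p)(17-p)\ \text{ for }\tfrac{14}3\le p\le6,\qquad
96p^3(12-p)(17-p)\ \text{ for }6\le p\le10.
\]
Both functions are log concave, and exceed $1.3\times10^6$ at the ends of their
intervals. The lemma follows from \eqref{eq!deg}, since $71^3/25<14317$.
\end{pf}

\subsection{Baskets}

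We recall the method of Chen and Chen \cite[\S2]{CC}. Record a singular point
$\frac1r(1,-1,b)$, with $0<b\le r/2$, as the pair $(b,r)$. This basket of pairs,
together with $P_1$, determines the Hilbert series, and
\begin{equation}\label{eq!RR}
-K_X^3=2P_1-6+\sum\left(b-b^2/r\right).
\end{equation}
Replacing several pairs by their sum does not decrease the right side.

Each pair is uniquely a sum of vectors $(1,\ell)$ in which $\ell$ takes at most
two consecutive values. Let $n_\ell$ be the number of times $(1,\ell)$ is used in
the whole basket, and let $N=\sum_{\ell\ge4}n_\ell$. Let $\varepsilon$ be the sum
of $\min(i,j)$ over the pairs of the form $i(1,2)+j(1,3)$. Then
\begin{align}
n_2&=5-6P_1+4P_2-P_3,\label{c1}\\
n_3&=4-2P_1-2P_2+3P_3-P_4,\label{c2}\\
N&=1+3P_1-P_2-2P_3+P_4,\label{c3}\\
\varepsilon+N-n_4&=2+P_2-2P_4+P_5,\label{c4}\\
2N-2n_4-n_5&=3P_1+P_2-P_3-P_4-P_5+P_6,\label{c5}\\
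2(N-n_4-n_5)-n_6&\le1+P_1+P_2-P_5-P_6+P_7.\label{c6}
\end{align}
Several of the baskets below also appear in the analysis of \cite{CC}.

\begin{prop}\label{p!F}
$F\le12$.
\end{prop}

\begin{pf}
Suppose $F\ge13$. Lemma~\ref{l!vol}(i) and (E) give $a_1=1$. Then $a_3\ge7$, so
$a_2$ determines $P_1,\dots,P_6$. The right sides of \eqref{c1}--\eqref{c5} are:
\[
\begin{array}{c|ccccccc}
a_2&1&2&3&4&5&6&\ge7\\ \hline
n_2&1&5&1&2&2&2&2\\
n_3&1&1&4&1&2&2&2\\
N&1&1&1&3&2&2&2\\
\varepsilon+N-n_4&1&1&1&1&3&2&2\\
2N-2n_4-n_5&1&1&1&1&2&3&2
\end{array}
\]

If $a_2\le3$, then $n_5=1$ and $\varepsilon=0$. The basket is
$\{n_2\times(1,2),\,n_3\times(1,3),\,(1,5)\}$, and \eqref{eq!RR} gives
$-K_X^3=-1/30$, which is absurd.

If $a_2=4$, then $n_4=2$, $n_5=1$ and $\varepsilon=0$. The basket contains
$(1,2)$ twice and its other pairs sum to $(4,16)$. So $-K_X^3\le0$.

If $a_2\ge5$, then $n_5\ne2$. Otherwise the basket splits into two groups with
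sums $(4,10)$ and $(2,10)$, and again $-K_X^3\le0$.

If $a_2=5$, we therefore have $n_4=1$, $n_5=0$ and $\varepsilon=2$. Also
$a_3\ge8$, so $P_7=2$ and \eqref{c6} gives $n_6=1$. The basket is
$\{2\times(2,5),(1,4),(1,6)\}$, with $-K_X^3=-1/60$.

If $a_2=6$, then $n_4=\varepsilon=0$ and $n_5=1$, and there is one vector
$(1,\ell)$ with $\ell\ge6$. For $\ell=6$ we get $-K_X^3\le-1/33$. For $\ell\ge7$
we get $-K_X^3=2/15-1/\ell$. Lemma~\ref{l!vol}(ii) leaves only $\ell=8$, with
degree $1/120$.

If $a_2\ge7$, then $n_4=\varepsilon=1$ and $n_5=0$. The basket is obtained from
\[
(1,2),\ (2,5),\ (1,3),\ (1,4),\ (1,\ell),\qquad \ell\ge6,
\]
by merging neighbours to form $(3,7)$, or $(3,8)$, or $(2,7)$, or both $(3,7)$
and $(2,7)$, or nothing. The unmerged basket gives degree $7/60-1/\ell$, and the
three mergers add $1/70$, $1/120$ and $1/84$ respectively. By
Lemma~\ref{l!vol}(iii), the possibilities are: $\ell=8$ with $(3,7)$, of degree
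$1/168$; $\ell=8$ with $(2,7)$, of degree $1/280$; and $\ell=9$ unmerged, of
degree $1/180$.

In each of the four surviving cases, $P_1,\dots,P_6$ and the degree determine the
basket. The same values are attained by the Fano 3-folds
\[
\begin{array}{ll}
X_{18,30}\subset\P(1,6,8,9,10,15),& X_{36}\subset\P(1,7,8,9,12),\\[2pt]
X_{50}\subset\P(1,7,8,10,25),& X_{24,30}\subset\P(1,8,9,10,12,15)
\end{array}
\]
of \cite{IF}, so $X$ has the Hilbert series of one of them. Write this series in
its unique product form $\prod_m(1-t^m)^{-h_m}$. The complete intersection shows
that the positive $h_m$ sum to at most~6. By \eqref{eq!3a}, for $m\le a$ the
exponent $h_m$ is the number of weights of $X$ equal to $m$, and these sum to~7.
This is a contradiction.
\end{pf}

\section{Cases with no Type I centre: the large weights}\label{s!large}

Write $a\ge w\ge u\ge v$ for the four largest weights. Then
\begin{equation}\label{eq!F}
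k=F+a+w+u+v\ge71\quad\text{with}\quad F\le12.
\end{equation}
So $a\ge15$ and $k<5a$. By \eqref{eq!k}, any two disjoint edges divisible by $a$
both have degree exactly $a$. We know that such a pair exists. Moreover
\begin{equation}\label{eq!w}
w\ge12\quad\text{and}\quad a<2w.
\end{equation}
Indeed, \eqref{eq!3a} gives $3w\ge(2k+2)/3-12\ge36$. If $2w\le a$, then
$3a+2\le k\le12+5a/2$, so that $a\le20$ and $k\le62$.

In particular, $\Pi_w$ is spanned by the variables of weight exactly $w$.
Put $\delta=a-w$.

\subsection{The case that $X$ meets $\Pi_w$}

Here $\delta>0$, since $X$ misses $\Pi_a$. We may assume that $X$ contains a
coordinate point $P$ of weight $w$. By Lemma~\ref{l!I}, the variable of weight
$a$ is a tangent variable at $P$. Let $t\le t'<w$ be the weights of the other
two. Then $\delta,t,t'$ are $1,\alpha,w-\alpha$ in some order, so
\[
t+t'=w+1-\delta,\quad\text{and either $t=1$ or $\delta=1$.}
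\]
The weights of the tangent variables sum to $1+2w$. By \eqref{eq!tan}, there is
an edge of degree $w$ whose opposite triangle has degrees $c_0+w$, $c$, $c'$,
where $c_0$ and $c\le c'$ are the three remaining weights.

We claim that $c_0+w\ne a$. The entries of degrees $c$ and $c'$ have independent
differentials at $P$, and do not involve the variable of weight $a$. If the third
entry had degree $a$, we could add to it a small multiple of that variable. This
gives a Pfaffian Fano 3-fold through $P$ with the same weights, on which the
tangent variables can be chosen of weight less than $w$. That contradicts
Lemma~\ref{l!I} and Proposition~\ref{p!I}.

So the two disjoint edges of degree $a$ lie in the block of the edge of
degree~$w$. Renumber so that $m_{12}=w$ and $m_{13}=m_{24}=a$. Then
$m_{34}=w+2\delta$, so $c_0=2\delta$. With $\eta=c'-c$, the degrees are
\begin{equation}\label{eq!M1}
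\begin{pmatrix}
w&w+\delta&w+\delta+\eta&c'-\delta\\
&w+\delta-\eta&w+\delta&c-\delta\\
&&w+2\delta&c\\
&&&c'
\end{pmatrix}.
\end{equation}
The weights are $w+\delta,\ w,\ 2\delta,\ c,\ c',\ t,\ t'$, and $c>\delta$.

\paragraph{The subcase $t=1$.}
Here $t'=w-\delta$, and $F$ is the sum of the two smallest of $2\delta,c,c',t'$.
The first three of these exceed $\delta$, so adding $t'$ to any of them gives more
than $w\ge12$. Thus $F$ is a sum of two of $2\delta,c,c'$, and $\delta\le5$. With
$z=\max(2\delta,c')\le w$ we have
\[
k=F+z+3w,
\]
so $w\ge15$ and $w+t'\ge25$. Since $t'$ is coprime to $w$, (D) shows that $X$
misses $\Pi_{t'}$. So $t'$ divides two disjoint edges.

Suppose that $c'\le2\delta$. Then $3t'\ge59-5\delta$, so $t'\ge12>2\delta$. The
entries in the last column of \eqref{eq!M1} are less than $t'$. The degrees
$m_{12},m_{13},m_{23}$ have nonzero residues $\delta,2\delta,2\delta-\eta$. So
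every edge divisible by $t'$ contains the vertex~4, a contradiction.

Suppose that $c'>2\delta$. Then $F=2\delta+c$, so $\delta\le3$, $c\le10$ and
$t'\ge12$. The only degrees that $t'$ can divide are $m_{14},m_{15},m_{45}$ and
$m_{23}$. The first three edges meet pairwise, so $t'$ divides $m_{23}$. Since
$0\le\eta<t'$, this means $\eta=2\delta$. Then $c'=F\le12$, so $w\ge16$ and
$t'\ge13$. Now $t'$ divides none of $m_{14}=t'+4\delta$, $m_{15}$ and $m_{45}$,
a contradiction.

\paragraph{The subcase $t\ge2$.}
Here $\delta=1$ and $t+t'=w$. All weights are at least~2, so $P_1=0$. The entry
of degree $c-1$ is a nonzero polynomial, so $c\ge3$. Since $F\le12$ and
$t+t'\ge12$, we have $c+\min(c',t)\le11$. Thus $c\le9$ and
$k=3w+2+c+c'\le4w+11$. This gives $w\ge15$ and $t'\ge8$.

So the weights less than 8 are among $2,c,c',t$. Let $\gamma_i$ be the number of
weights equal to~$i$.

If $t=2$, then $\gamma_2=2$ and $\gamma_3+\gamma_4\le2$. By \eqref{c2} and
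\eqref{c3},
\[
n_3=3\gamma_3-\gamma_4-3,\qquad N=2-2\gamma_3+\gamma_4.
\]
Both are nonnegative only when $\gamma_3=1$ and $\gamma_4=0$, and then both
vanish. All singular points would have index~2, whereas $P$ has index~$w$.

If $t\ge3$, then $\gamma_2=1$ and $\gamma_3+\dots+\gamma_6\le3$. Now
\[
n_2=9-\gamma_3,\qquad n_3=1+3\gamma_3-\gamma_4,\qquad N=1-2\gamma_3+\gamma_4.
\]
From $N\ge0$ we get $\gamma_3\le1$, so $n_2\ge8$. Since $w\ge15$, (D) allows at
most six points of index~2. Hence $\varepsilon\ge1$ and $n_3\ge1$.

If $\gamma_3=1$, then $\gamma_4\ge1$, and \eqref{c4} gives
$2-2\gamma_4+\gamma_5\ge1$. So the weights less than 8 are $2,3,4,5$. The right
side of \eqref{c5} is then $-1$, while the left side is nonnegative.

If $\gamma_3=0$, then $n_3=N=1$. The basket consists of some pairs $(1,2)$, one
pair $(b,2b+1)$, and one pair $(1,\ell)$ with $\ell\ge4$. The indices other than
$\ell$ sum to 21, so (D) rules out $\ell=w$. Thus $P$ is the point $(b,2b+1)$,
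which has type $\frac1w(1,2,w-2)$. This contradicts $t\ge3$.

\subsection{The case that $X$ misses $\Pi_w$}

Now $w$ divides two disjoint edges.

\paragraph{One of the two edges has degree greater than $w$.}
Say they are $45$ and $23$, with $m_{45}\ge2w$. Put $g=m_{12}$ and $g'=m_{13}$.
By \eqref{eq!F} and \eqref{eq!w} we have $k<6w$, so \eqref{eq!k} forces
$m_{45}=2w$ and $m_{23}=w$. Then $k=5w+g+g'$, so $a>w$, and
\[
F=(2w-a)+g+g'+(w-u)+(w-v).
\]
In particular $g,g'<a$, so the two disjoint edges of degree $a$ lie in the block
of the edge $45$. By \eqref{eq!k}, $2a$ is one of $2w+g$, $2w+g'$ and $3w$. The
first two give $F>w\ge12$.

So $w=2h$ and $a=3h$ for some $h$. From $k=10h+g+g'\le9h+12$ we get $h\ge7$, and
hence $g+g'+(w-v)\le5$. Up to exchanging the vertices 4 and 5, the degrees are
\[
\begin{pmatrix}
g&g'&h+g'&h+g\\
&2h&3h&3h+g-g'\\
&&3h-g+g'&3h\\
&&&4h
\end{pmatrix}.
\]
We have $2h-5+g+g'\le v\le2h$. So the degrees in the first row are less than $v$,
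the degrees $3h$ and $3h\pm(g-g')$ lie strictly between $v$ and $2v$, and
$4h<3v$. Since $v$ divides some edge, $v=2h$.

Thus $h$ divides all four large weights and $\dim\Pi_h\ge3$. The first row of $M$
vanishes on $\Pi_h$, so only one Pfaffian can be nonzero there. Then
$X\cap\Pi_h$ is infinite, a contradiction.

\paragraph{Both edges have degree $w$.}
We claim that, after renumbering, the degrees are
\begin{equation}\label{eq!M2}
\begin{pmatrix}
c-\delta&c&w-\delta&w\\
&c+\delta&w&w+\delta\\
&&w+\delta&w+2\delta\\
&&&2w+\delta-c
\end{pmatrix}
\quad\text{for some $c>\delta$.}
\end{equation}

Suppose $\delta>0$. The two edges of degree $w$ and the two of degree $a$ cover
different sets of four vertices, by \eqref{eq!k}. So together they form an
alternating path of length~4. Numbering its vertices $1,5,2,4,3$, starting with an
edge of degree $w$, gives \eqref{eq!M2}.

Suppose $\delta=0$, so that $\Pi_a$ contains a line. No edge has degree $\ge2a$.
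For an edge disjoint from one of the two given edges, this follows from $k<5a$;
for the others it follows from the second equation of \eqref{eq!k}. Let $G$ be the
graph of edges of degree $a$. If $G$ has an isolated vertex, only one Pfaffian can
be nonzero on $\Pi_a$. If $G$ has an isolated edge, its entry divides all the
Pfaffians on $\Pi_a$. Either way $X$ would meet $\Pi_a$, so $G$ is connected. Its
edges are defined by $\theta_i+\theta_j=a$, so it is complete or complete
bipartite. Having two disjoint edges, it contains a full $2\times3$ block. This
proves the claim.

From \eqref{eq!M2} we read off
\begin{equation}\label{eq!F2}
k=4w+2\delta+c,\qquad F=c+\delta+(w-u)+(w-v).
\end{equation}
So $c+\delta\le12$, $\delta\le5$ and $w\ge14$. We use the following observation
twice.
\begin{itemize}
\item[$(\dagger)$] Let $p=u$ or $v$. Suppose that $p>c+\delta$ and that $p$
divides $w$ or $a$. Then $X\cap\Pi_p$ has a point in the span of this variable of
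weight $p$ and the two variables of largest weight.
\end{itemize}
Indeed, the triangle $123$ vanishes on $\Pi_p$, so $X\cap\Pi_p$ is the locus where
the block of the edge $45$ drops rank. If $\delta>0$, only two entries of the block
can be nonzero on $\Pi_p$, and we have one equation on a line. If $\delta=0$, we
have a $2\times3$ matrix on a plane. In both cases there is a solution.

Since $X$ misses $\Pi_w$, $(\dagger)$ gives $u<w$. Hence $c+\delta\le10$ and
$\delta\le4$. The number $k+c$ is even. It is not 72, since that would force
$c=1$, $\delta=0$ and $71=k=4w+1$. Therefore
\begin{equation}\label{eq!25}
u+v=\tfrac12(k+c)-F\ge25.
\end{equation}
In particular $u\ge13$. Also \eqref{eq!F2} gives $v\ge w+c+\delta-11$, so
$4v\ge27+2\delta+3c$. It follows that both $u$ and $v$ exceed
$\max(c+\delta,3\delta)$.

Suppose that $p=u$ or $v$ divides two disjoint edges. Neither is in the triangle
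$123$, so both lie in the block of the edge $45$. Their degrees differ by at most
$3\delta$, so they are equal. Thus $p$ divides $w$ or $a$.

This is impossible for $u$, because $u<w$ and $2u\ge2w+c+\delta-12>a$. By $(*)$,
the coordinate point of weight $u$ is a singular point of $X$ of index $u$, and
$v<u$. Applying $(*)$ or $(\dagger)$ to $v$ gives a second singular point, of index
divisible by $v$. Now \eqref{eq!25} contradicts (D).

All cases with $k\ge71$ are excluded, and we have proved:

\begin{thm}\label{th!70}
Every quasismooth Pfaffian Fano 3-fold of codimension~3 has adjunction number
$k\le70$.
\end{thm}

\section{Enumerating the families}

\paragraph{Proof of Theorem~\ref{th!main}}
Let $X$ be quasismooth of codimension~3. If it is a complete intersection, it is
$X_{2,2,2}$ by (A). Otherwise, by \S\ref{s!format}, it is in $\Gr(2,5)$ format with
entries of positive degree. Theorem~\ref{th!70} puts it in the range of (B), so it
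lies in one of Alt{\i}nok's families. In particular, the sharp bound is $k\le45$.
\quad QED

\paragraph{Proof of Corollary~\ref{cor!250}}
Gorenstein rings of codimension $\le2$ are complete intersections, so the first
statement follows from (A) and Theorem~\ref{th!main}. For the second, apply (C).
The anticanonical rings form a flat family, so the codimension does not increase
under small deformation. \quad QED

\paragraph{Proof of Theorem~\ref{th!four}}
Proposition~\ref{p!smooth} gives \eqref{eq!hs}, and shows that $Y$ deforms to a
quasismooth Fano 3-fold $Y'$ of codimension $\le3$. This lies in one of the 250
families. Suppose that $Y$ is Pfaffian and that its matrix has no entry of
degree~0. Then the general matrix of the same degrees gives a minimal resolution,
so $Y'$ is Pfaffian of codimension~3. By Theorem~\ref{th!main}, the degrees are
those of one of Alt{\i}nok's families. \quad QED

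\begin{thebibliography}{KMMT00}

\bibitem[AO]{AO}
H.~Abban and T.~Okada.
Birationally rigid Pfaffian Fano 3-folds. arXiv:1508.02974.

\bibitem[Alt98]{Al}
S.~Alt{\i}nok.
{\em Graded rings corresponding to polarised K3 surfaces and $\Q$-Fano 3-folds}.
PhD thesis, University of Warwick, 1998.

\bibitem[ABR02]{ABR}
S.~Alt{\i}nok, G.~Brown, and M.~Reid.
Fano 3-folds, K3 surfaces and graded rings.
{\em Contemp. Math.}, 314:25--53, 2002.

\bibitem[BKQ17]{BKQ}
G.~Brown, A.~M. Kasprzyk, and M.~I. Qureshi.
Fano 3-folds in $\P^2\times\P^2$ format, Tom and Jerry. arXiv:1707.00736.

\bibitem[BKZ22]{BKZ}
G.~Brown, A.~M. Kasprzyk, and L.~Zhu.
Gorenstein formats, canonical and Calabi--Yau threefolds.
{\em Exp. Math.}, 31:146--164, 2022. Numbering as in arXiv:1409.4644.

\bibitem[BKR12]{TJ}
G.~Brown, M.~Kerber, and M.~Reid.
Fano 3-folds in codimension 4, Tom and Jerry. Part I.
{\em Compos. Math.}, 148:1171--1194, 2012.

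\bibitem[BE77]{BE}
D.~A. Buchsbaum and D.~Eisenbud.
Algebra structures for finite free resolutions, and some structure theorems for
ideals of codimension 3. {\em Amer. J. Math.}, 99:447--485, 1977.

\bibitem[CC08]{CC}
J.~A. Chen and M.~Chen.
An optimal boundedness on weak $\Q$-Fano 3-folds.
{\em Adv. Math.}, 219:2086--2104, 2008. Numbering as in arXiv:0712.4356.

\bibitem[CCC11]{CCC}
J.-J. Chen, J.~A. Chen, and M.~Chen.
On quasismooth weighted complete intersections.
{\em J. Algebraic Geom.}, 20:239--262, 2011.

\bibitem[Eis88]{Eis}
D.~Eisenbud.
Linear sections of determinantal varieties.
{\em Amer. J. Math.}, 110:541--575, 1988.

\bibitem[HW15]{HW}
C.~Huneke and K.-i. Watanabe.
Upper bound of multiplicity of F-rational rings and F-pure rings.
{\em Proc. Amer. Math. Soc.}, 143:5021--5026, 2015.

\bibitem[IF00]{IF}
A.~R. Iano-Fletcher.
Working with weighted complete intersections.
In {\em Explicit birational geometry of 3-folds}, pages 101--173.
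Cambridge Univ. Press, 2000.

\bibitem[KMMT00]{KMMT}
J.~Koll\'ar, Y.~Miyaoka, S.~Mori, and H.~Takagi.
Boundedness of canonical $\Q$-Fano 3-folds.
{\em Proc. Japan Acad. Ser. A}, 76:73--77, 2000.

\bibitem[LT81]{LT}
J.~Lipman and B.~Teissier.
Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral
closures of ideals. {\em Michigan Math. J.}, 28:97--116, 1981.

\bibitem[PR04]{PR}
S.~A. Papadakis and M.~Reid.
Kustin--Miller unprojection without complexes.
{\em J. Algebraic Geom.}, 13:563--577, 2004.

\bibitem[Rei87]{YPG}
M.~Reid.
Young person's guide to canonical singularities.
{\em Proc. Sympos. Pure Math.}, 46:345--414, 1987.

\bibitem[San16]{Sano}
T.~Sano.
On deformations of $\Q$-Fano 3-folds.
{\em J. Algebraic Geom.}, 25:141--176, 2016.

\bibitem[Wat83]{Wat}
K.-i. Watanabe.
Rational singularities with $k^*$-action.
In {\em Commutative algebra (Trento, 1981)}, pages 339--351. Dekker, 1983.

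\end{thebibliography}
\end{document}
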